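\documentclass[prd,preprint,nofootinbib,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cN{{\cal N}}
\def\cV{{\cal V}}
\def\cP{{\cal P}}
\def\cK{{\cal K}}
\def\Ai{{\rm Ai}}
\def\Bi{{\rm Bi}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}

\begin{document}

\title{Exact Probabilities for Inflation from Anti-de Sitter Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To leading order in $\hbar$, the probabilities of asymptotically de Sitter histories follow from Euclidean anti-de Sitter (AdS) actions. We prove a relation of this kind that involves no expansion in $\hbar$. The setting is the Wheeler-DeWitt equation for a homogeneous, isotropic universe with a self-interacting scalar field, including the quadratic potential throughout the Breitenlohner-Freedman range. Once a universal factor is removed, the AdS wave function has a large volume limit $Z$. This limit is holomorphic in the plane of $\hbar\Lambda$ cut along the positive axis, and its boundary values on the cut are exactly the amplitudes of the two de Sitter branches. De Sitter probabilities are therefore given by an Abel summable series whose coefficients are evaluated in real AdS with real sources. For the no-boundary state $Z$ is strictly positive in AdS, and each history has non-zero probability for almost every positive $\Lambda$.
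\end{abstract}

\maketitle

\section{Introduction}

A quantum theory of the universe is tested through the probabilities it assigns to the classical histories we might observe. The histories of interest expand with a positive cosmological constant $\Lambda$. Quantum gravity, on the other hand, is best understood when $\Lambda$ is negative. It is therefore important to know how much of cosmology can be computed in anti-de Sitter space (AdS).

Hartle, Hawking and Hertog \cite{HHH,HHH12}, building on \cite{HH11}, found that the Wheeler-DeWitt equation (WDWE) itself links the two cases. At large volume it has a Euclidean AdS domain and a Lorentzian de Sitter (dS) domain, and to leading order in $\hbar$ the probabilities in the second are given by actions of complex domain walls in the first.

Beyond leading order two kinds of results are available. The continuation in the AdS radius introduced in \cite{Maldacena03} (see also \cite{MS09}) has been developed in perturbation theory \cite{HS11,AAFK14,BMS23}, and the large volume form of the wave function has been derived as a formal expansion in full superspace \cite{Freidel08,CCGPR23}. Non-perturbative calculations have been done in pure gravity \cite{CM12,CH18,Lehners21,HS26}, where the wave function reduces to an explicit sum or integral. With a massive scalar, which is what distinguishes one inflationary history from another, the analysis of \cite{Lehners21} is again at the level of saddle points. Harlow and Stanford \cite{HS11} pointed out that a non-perturbative argument would have to control Stokes phenomena during the continuation.

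In this paper we give such an argument for the model of \cite{HHH} and for a class of more general potentials. We show that the large volume limit commutes with continuation in $\hbar\Lambda$, all the way to the positive axis. If $Z(y;\hbar\Lambda)$ is the renormalized AdS wave function and $y$ labels the boundary value of the field, the probability of the dS history with label $y$ is exactly
\be\label{intro}
\cP(y)\,dy\ \propto\ |Z(y;\hbar\Lambda\pm i0)|^2\,dy ,\qquad \Lambda>0 .
\ee
Neither a semiclassical form nor a perturbative treatment of the field is assumed.

\section{States and Probabilities in Minisuperspace}

Consider homogeneous, isotropic three-geometries with scale factor $b=e^x$ and curvature $k=0$ or $1$, together with a homogeneous field $\chi$. We set $G=1$ and measure $b$ in units of $(\hbar/\eta)^{1/2}$, where $\eta=3\pi/2$. The WDWE is then
\be\label{wdw}
(\partial_x^2-\partial_\chi^2)\Phi=\left(z^2b^6U(\chi)+kb^4+\xi^2\right)\Phi,
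\qquad z^2=\frac{\hbar}{\eta\ell^2}=-\frac{\hbar\Lambda}{3\eta}.
\ee
The constant $\xi\ge0$ specifies the operator ordering. The equation of \cite{HHH} is the case $k=1$, $\xi=1/2$, $U=1-m^2\ell^2\chi^2$, with $\Psi=b^{1/2}\Phi$. The function $U$ is held fixed when $z$ varies.

For $z>0$ and real $b$, eq.~\eqref{wdw} describes the AdS domain. The dS domain of \cite{HHH} is reached by $b\to ib$, which has the same effect on \eqref{wdw} as $z\to iz$. We may therefore keep $b$ and $\chi$ real and study the half plane $\Re z\ge0$, $z\neq0$. Its interior is the cut plane of $\hbar\Lambda$, and its boundary points $z=\pm i\kappa$, $\kappa>0$, give the dS domain.

We assume that $U\ge1$ is smooth and that $g\equiv U'/2U$ obeys $|g|\le\gamma<3$. We also assume that there are a constant $p_0\in(\frac12,1)$ and a smooth function $W(\chi)>0$ such that, with $v\equiv W'/3W$,
\begin{subequations}\label{cond}
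\begin{gather}
9W^2-W'^2\ge U\ge cW^2, \label{ca}\\
g'W^2\le p_0(1-p_0)\,U, \label{cb}\\
3-gv-\frac{v'}{1-v^2}\ge3p_0(1-v^2). \label{cc}
\end{gather}
\end{subequations}
Each derivative of $g$ and $v$ is assumed bounded. Here and below $c$ and $C$ are positive constants. Since $9W^2\geq U$, \eqref{cb} implies $g'<9/4$, which at an extremum of $U$ is the Breitenlohner-Freedman (BF) bound. The conditions are verified for specific potentials in Section~\ref{models}.

By \eqref{ca}, $|v|$ is bounded away from 1, so the curve $\Sigma_0$ given by $b^3W=1$ is a Cauchy surface for \eqref{wdw}. Let $y$ be the value of $\chi$ on it. A state is specified by $\Phi$ and its normal derivative $\dot\Phi$ on $\Sigma_0$. We call the state {\it admissible} if these data are smooth in $y$, entire in $z^2$, and obey for bounded $z$
\be\label{data}
|\partial_y^j\Phi|+|\partial_y^j\dot\Phi|\le C_je^{c_0|y|},\qquad j=0,1,2,\dots,
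\ee
with $c_0$ independent of $j$. Normalizability is not required. The no-boundary state is admissible (Section~\ref{nb}). Any dS wave function obeying \eqref{data} at one value of $z$ becomes admissible if its data are held fixed as $z$ varies. By Picard iteration, an admissible $\Phi$ is entire in $z^2$ at every point.

Relative probabilities are defined in the usual way \cite{Vilenkin89}. Where $\Phi$ separates into two oscillating branches, the probability of a bundle of histories is the flux through it of the Klein-Gordon current of the corresponding branch.

\section{A Family of Classical Histories}\label{hist}

The universal part of the wave function is a solution of the Hamilton-Jacobi equation \cite{dBVV99,HHH}. The solution of the form $b^3k_3(\chi)$ used in \cite{HHH} need not be smooth at $\chi=0$. We construct a smooth one from a family of histories.

Let $\cN=b^3\sqrt U$ and give minisuperspace the metric $ds^2=\cN^2(-dx^2+d\chi^2)$. Its timelike geodesics are the spatially flat classical solutions. In terms of rapidity $\beta$ and proper time $\sigma$ they obey
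\be\label{geod}
\frac{d\chi}{dx}=\tanh\beta,\qquad \frac{d\beta}{dx}=-3\tanh\beta-g,\qquad
\frac{d\sigma}{dx}=\frac{\cN}{\cosh\beta}.
\ee
Start one geodesic orthogonally from each point $y$ of $\Sigma_0$, with $\tanh\beta=-v(y)$ and $\sigma=1$. Since $|\beta|$ decreases whenever $|\tanh\beta|>\gamma/3$, it is uniformly bounded. Hence $d\cN/d\sigma\le C$, while \eqref{ca} gives $d(b^3W)/d\sigma\ge b^3(9W^2-W'^2)^{1/2}/\cN\ge1$. It follows that
\be\label{sizes}
c\,\cN\le\sigma\le b^3W\le C\cN .
\ee

In the coordinates $(\sigma,y)$ the metric is $-d\sigma^2+a^2dy^2$, with $a=\cN/\cosh\beta$ on $\Sigma_0$. We write a dot for $\partial_\sigma$ and define
\be\label{Ddef}
H=\frac{\dot a}{a},\qquad D=\frac1a\,\partial_y=\frac{\sinh\beta\,\partial_x+\cosh\beta\,\partial_\chi}{\cN}.
\ee
The geodesic deviation equation, and the expression for $H$ as the divergence of the unit tangent, are
\be\label{ric}
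\dot H=-H^2-\frac{g'}{\cN^2},\qquad H=D\beta+\frac{3\cosh\beta+g\sinh\beta}{\cN}.
\ee
Put $p=\sigma H$. On $\Sigma_0$ the second equation gives $p=WU^{-1/2}\cosh\beta\,[3-gv-v'/(1-v^2)]$. This is at least $p_0$ by \eqref{cc}, because \eqref{ca} implies $3WU^{-1/2}\ge\cosh\beta$. The first equation, with \eqref{cb} and \eqref{sizes}, gives
\[
\sigma\dot p=p(1-p)-\sigma^2g'/\cN^2\ \ge\ p(1-p)-p_0(1-p_0),
\]
and $\sigma^2g'/\cN^2$ is bounded. Therefore, for all $\sigma\ge1$ and all $y$,
\be\label{pbound}
p_0\le\sigma H\le C,\qquad c\,\sigma^{p_0}\le a\le C\sigma^C .
\ee
In particular the histories never cross. They separate faster than $\sigma^{1/2}$, and this is what will make the large volume limit exist.

We also need derivatives across the histories. Fix any $q$ with $\frac12<q<\min(p_0,\frac23)$. Let $S^s$ be the class of functions with $|D^jf|\le C_j\sigma^{-s-jq}$ for all $j\ge0$. Orders add under multiplication, and $D$ maps $S^s$ to $S^{s+q}$. From $\partial_\sigma D=D\partial_\sigma-HD$ one finds
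\be\label{comm}
(\partial_\sigma+jH)D^jf=D^j\dot f-\sum_{i=1}^{j-1}\binom{j}{i+1}(D^iH)\,D^{j-i}f .
\ee
We repeatedly use the following consequence of the integrating factor method:
\be\label{rule}
\dot f+Af=O(\sigma^{-1-s}),\quad \Re A\ge r/\sigma,\quad r>s\quad\Longrightarrow\quad f=O(\sigma^{-s}).
\ee
The initial values in each application are bounded uniformly over the range of $y$ considered.

First, $H\in S^1$. Suppose $D^iH=O(\sigma^{-1-iq})$ for $i<n$, which is true for $n=1$. Repeated differentiation of \eqref{Ddef} and of the second equation in \eqref{ric} shows that $D^i\chi$, $D^i\beta$ and $D^i\log\cN$ are $O(\sigma^{-1-(i-1)q})$ for $1\le i\le n$. Thus $D^n(g'/\cN^2)=O(\sigma^{-2-nq})$. The first equation in \eqref{ric} and \eqref{comm} then give
\[
[\partial_\sigma+(n+2)H]D^nH=O(\sigma^{-2-nq}).
\]
Since $(n+2)p_0>1+nq$, \eqref{rule} completes the induction. The argument also shows that $D\chi$ and $D\log\cN$ are in $S^1$, as are $\dot\chi$ and $\partial_\sigma\log\cN$.

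Next define
\be
\cV=\frac{kb^4+\xi^2}{\cN^2}=k(\cN U)^{-2/3}+\xi^2\cN^{-2}\ge0,\qquad \theta=\int_1^\sigma\cV\,d\sigma',
\ee
with the integral taken at fixed $y$. Then
\be\label{symbols}
H\in S^1,\quad \dot H\in S^2,\quad \cV\in S^{2/3},\quad D\cV,\ \dot\cV\in S^{5/3},\quad D\theta,\ D\log a\in S^q .
\ee
Only the last two need comment. For $f=\theta$ or $\log a$ and $n\ge1$ we have $D^n\dot f=O(\sigma^{-1-nq})$. Since $np_0>nq$, \eqref{comm} and \eqref{rule} give $D^nf=O(\sigma^{-nq})$ by induction. All of \eqref{symbols} holds uniformly in $y$.

\section{Exact Asymptotic Structure}\label{exact}

In the new coordinates the WDWE reads
\be\label{wdw2}
\ddot\Phi+H\dot\Phi-D^2\Phi=(z^2+\cV)\Phi .
\ee
The universal factor will be $a^{-1/2}e^\Theta$, where
\be\label{Theta}
\omega=z+\frac{\cV}{2z},\qquad \Theta=\int_1^\sigma\omega\,d\sigma'=z(\sigma-1)+\frac{\theta}{2z}.
\ee
Note that $\Re\omega\ge\Re z\geq0$. Fix an admissible state, a compact interval $Y$ of $y$, and a compact subset $\cK$ of $\{\Re z\ge0,\ z\ne0\}$. All estimates in this section are uniform for $z\in\cK$, {\it including the imaginary axis}. We first bound $e^{-\Theta}\Phi$ by a power of $\sigma$, using the standard method of commuted energies \cite{Sogge}, and then remove the power.

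\subsection{A power law bound}

Let $G_j=D^j\Phi$ and $P_j=D^j\dot\Phi$. Eqs.~\eqref{comm}, \eqref{symbols} and \eqref{wdw2} give
\begin{align*}
\dot G_j&=P_j-jHG_j+\sum_{i=1}^{j-1}O(\sigma^{-1-iq})\,G_{j-i},\\
\dot P_j&=G_{j+2}-(j+1)HP_j+(z^2+\cV)G_j+\sum_{i=1}^{j}O(\sigma^{-1-iq})\left(|P_{j-i}|+|G_{j-i}|\right).
\end{align*}
Define the energy densities
\[
e_j=|P_j|^2+|G_{j+1}|^2+M^2|G_j|^2,\qquad M^2=|\omega|^2+1/\sigma .
\]
The function $M$ is bounded above and away from zero. Using $z^2+\cV=\omega^2+O(\sigma^{-4/3})$ and $\omega^2+|\omega|^2=2\omega\,\Re\omega$, we have
\[
2\,\Re\!\left[(z^2+\cV+M^2)\bar P_jG_j\right]\le2\,\Re\omega\left(|P_j|^2+M^2|G_j|^2\right)+Ce_j/\sigma .
\]
Together with $H\ge p_0/\sigma$ this gives
\be\label{edot}
\begin{split}
\dot e_j\le{}&2D\,\Re(\bar P_jG_{j+1})+2\,\Re\omega\,(e_j-|G_{j+1}|^2)+(C-2jp_0)\frac{e_j}{\sigma}\\
&+C_j\sqrt{e_j}\sum_{i=1}^j\sigma^{-1-iq}\sqrt{e_{j-i}},
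\end{split}
\ee
where $C$ does not depend on $j$.

Multiply \eqref{edot} by $a\rho$, with $\rho=e^{-2\Re\Theta}$. In $\partial_\sigma(a\rho e_j)$ the term $2\,\Re\omega\,e_j$ cancels against $\dot\rho$, and $\dot a$ only changes $C$. The first term on the right becomes the total derivative $\partial_y[2\rho\,\Re(\bar P_jG_{j+1})]$ plus $4a\rho\,(D\Re\Theta)\Re(\bar P_jG_{j+1})$. Since $D\Re\Theta=\Re z\,D\theta/2|z|^2$,
\be\label{absorb}
4|D\Re\Theta|\,|P_j|\,|G_{j+1}|\le2\,\Re z\,|G_{j+1}|^2+\frac{\Re z\,(D\theta)^2}{2|z|^4}\,|P_j|^2 .
\ee
The first term here is absorbed by $-2\,\Re\omega\,|G_{j+1}|^2$ in \eqref{edot}. The second is at most $Ce_j/\sigma$, because $2q>1$. No inverse power of $\Re z$ has appeared.

Now fix a late time $\sigma_1$. Let $E_j(\sigma)^2$ be the integral of $a\rho e_j\,dy$ over the section at time $\sigma$ of the causal past of $\{\sigma_1\}\times Y$. The ends of this section move inward with $|dy/d\sigma|=1/a$. Their contribution is not positive, since $2|P_j||G_{j+1}|\le e_j$. Hence
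\[
\dot E_j\le(C-jp_0)\frac{E_j}{\sigma}+C_j\sum_{i=1}^j\sigma^{-1-iq}E_{j-i},
\]
and by induction $E_j(\sigma_1)\le C_j\sigma_1^{C+1-jq}\sum_{i\le j}E_i(1)$.

On $\{\sigma_1\}\times Y$ both $|x|$ and $|\chi|$ are at most $C(1+\log\sigma_1)$, by \eqref{geod} and \eqref{sizes}. Light rays have unit slope in the $(x,\chi)$ plane and $\Sigma_0$ is uniformly spacelike. The causal past therefore meets $\Sigma_0$ inside $|y|\le C(1+\log\sigma_1)$. By \eqref{data}, $E_i(1)$ is bounded by $C_i$ times a power of $\sigma_1$ that does not depend on $i$.

Finally, $Y$ has proper length bounded below, so $\sup_Y|f|^2\le C\int_Y(|f|^2+|Df|^2)\,a\,dy$. Apply this to $\rho^{1/2}G_j$ and $\rho^{1/2}P_j$. We conclude that on $Y$
\be\label{crude}
|D^j\Phi|+|D^j\dot\Phi|\le C_j\,e^{\Re\Theta}\sigma^{L-jq},
\ee
with a single $L$ for all $j$.

\subsection{The large volume limit}

In this subsection the classes $S^s$ refer to $y\in Y$ and $\sigma\ge\sigma_*$, where $\sigma_*$ is large enough that $|\omega|\ge|z|/2$. Write
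\[
\Phi=e^{\Xi}\psi,\qquad \Xi=\Theta-\tfrac12\log a .
\]
Since $D\Xi\in S^q$ and $\dot\Xi=\omega-H/2\in S^0$, eqs.~\eqref{pbound} and \eqref{crude} show that $\psi$ and $\dot\psi$ lie in $S^s$ for some $s<0$. Substitution in \eqref{wdw2} gives the exact equation
\be\label{psieq}
\ddot\psi+2\omega\dot\psi=T\psi,\qquad
T=(D+D\Xi)^2-\dot\omega-\frac{\cV^2}{4z^2}+\frac{\dot H}{2}+\frac{H^2}{4}.
\ee
By \eqref{symbols}, $T$ maps $S^s$ to $S^{s+2q}$. Define the amplitude at finite volume by
\be\label{Zsig}
Z_\sigma(y,z)=\psi+\frac{\dot\psi}{2\omega}
=\frac{a^{1/2}e^{-\Theta}}{2\omega}\left[\dot\Phi+\left(\omega+\frac H2\right)\Phi\right].
\ee
It obeys
\be\label{Zdot}
\dot Z_\sigma=\frac{T\psi}{2\omega}-\frac{\dot\omega\,\dot\psi}{2\omega^2}.
\ee

Eqs.~\eqref{psieq} and \eqref{Zdot} are both of the form $\dot f+2\mu f=F$, with $\mu=\omega$ or $0$. For such an equation
\be\label{transport}
F\in S^{1+s},\quad s\ne0\quad\Longrightarrow\quad f\in S^{s'},\qquad s'=\min(s,0).
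\ee
Indeed $\Re\mu\ge0$, so $|f|$ is bounded by its initial value plus $\int|F|$. For $j\ge1$, \eqref{comm}, the bound $D\mu\in S^{1+q}$ and the estimates for fewer derivatives give
\[
(\partial_\sigma+2\mu+jH)D^jf=O(\sigma^{-1-s'-jq}).
\]
Rule \eqref{rule} applies because $jp_0>s'+jq$. This proves \eqref{transport}.

Suppose that $\psi,\dot\psi\in S^s$ with $s<0$. The right sides of \eqref{psieq} and \eqref{Zdot} are then in $S^{1+s+\delta}$ for any $0<\delta\le2q-1$. Choosing $\delta\neq-s$, \eqref{transport} puts $\dot\psi$ and $Z_\sigma$, and hence $\psi$, in $S^{\min(s+\delta,0)}$. After finitely many such steps $\psi,\dot\psi\in S^0$. Then \eqref{Zdot} gives $\dot Z_\sigma=O(\sigma^{-2q})$, which is integrable. So there is a function $Z$ with
\be\label{limit}
Z_\sigma(y,z)=Z(y,z)+O(\sigma^{1-2q})\qquad\text{uniformly on }Y\times\cK .
\ee

\section{Two Domains, One Function}

Each $Z_\sigma$ is continuous in $(y,z)$ and holomorphic in $z$. By \eqref{limit} the limit is continuous on the closed half plane without its origin, and holomorphic in the interior.

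For $\Re z>0$ we have $\Re\omega\geq\Re z$ and $T\psi=O(\sigma^{-2q})$, so \eqref{psieq} gives $\dot\psi=O(\sigma^{-2q})$. Thus $\psi$ itself tends to $Z$.

For $z=i\kappa$ the point $-z$ is also in the closed half plane. Under $z\to-z$ the wave function is unchanged, while $\omega$ and $\Theta$ change sign. Combining \eqref{Zsig} at the two points gives the identities
\begin{align*}
a^{1/2}\Phi&=e^{\Theta}Z_\sigma(y,i\kappa)+e^{-\Theta}Z_\sigma(y,-i\kappa),\\
a\,\Im(\bar\Phi\dot\Phi)&=\Im\omega\,\left(|Z_\sigma(y,i\kappa)|^2-|Z_\sigma(y,-i\kappa)|^2\right).
\end{align*}
The second expression is the Klein-Gordon flux per unit $y$, and $\Im\omega\to\kappa$. We have proved our main result.

\medskip
\noindent{\bf Theorem.} {\it Let $U$ obey the conditions of Section II and let $\Phi$ be admissible. There is a function $Z(y,z)$, continuous for real $y$ and $\Re z\ge0$, $z\ne0$, and holomorphic for $\Re z>0$, with the following properties as $\sigma\to\infty$, locally uniformly in $y$. In the AdS domain $z>0$,
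\be\label{ads}
\Phi=a^{-1/2}e^{\Theta}\left[Z(y,z)+O(\sigma^{1-2q})\right].
\ee
In the dS domain $z^2=-\kappa^2$, with the real phase $S=\kappa(\sigma-1)-\theta/2\kappa$,
\be\label{ds}
\Phi=a^{-1/2}\left[e^{iS}Z(y,i\kappa)+e^{-iS}Z(y,-i\kappa)+O(\sigma^{1-2q})\right].
\ee
The probability densities for the histories in the two branches converge to}
\be\label{prob}
\cP_\pm(y)=\kappa\,|Z(y,\pm i\kappa)|^2 .
\ee

This is \eqref{intro}. The function $Z$ behaves like a Jost function in potential scattering \cite{Newton}, with $\hbar\Lambda$ in the role of the energy.

The subtraction $\Theta$ is the same for all states. Adding $zf_1(y)+f_2(y)/z$ to it, with real continuous $f_1$ and $f_2$, amounts to a choice of finite counterterms. It multiplies $Z$ by a holomorphic factor of unit modulus at $z=\pm i\kappa$, and so affects neither the theorem nor the probabilities.

\section{Model Potentials}\label{models}

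\subsection{The quadratic potential}

Write $-m^2\ell^2=\lambda(3-\lambda)$, where $0<\lambda<3/2$ is the exponent $\lambda_-$ of \cite{HHH} and $\lambda_+=3-\lambda$. This covers the whole range $m_{BF}^2<m^2<0$. Put
\[
u=3\lambda\chi^2,\qquad p_0=\lambda_+/3,\qquad U=1+p_0u,\qquad W=\tfrac13\sqrt{1+u}.
\]
Then $|g|<3/4$, and $9W^2-W'^2=1+u-\lambda u/[3(1+u)]\ge U$, which gives \eqref{ca}. Since $g'=9p_0(1-p_0)(1-p_0u)/U^2$, condition \eqref{cb} reduces to $(1-p_0u)(1+u)\le(1+p_0u)^3$, which holds. Finally $v=\lambda\chi/(1+u)$, so that $gv\le3v^2$ and
\[
\frac{v'}{\lambda}\le\frac1{(1+u)^2}\le1-\frac{u}{(1+u)^2}\le1-2v^2\le(1-v^2)^2 .
\]
The left side of \eqref{cc} is therefore at least $(3-\lambda)(1-v^2)$, as required. The histories with large $|y|$ undergo slow roll inflation. The error in the theorem is $O(b^{-r})$ for any $r<\min(\lambda_+-\lambda,1)$.

The label $y$ is equivalent to the holographic source. Along \eqref{geod} the logarithm of $\sqrt U\cosh\beta$ has derivative $-3\tanh^2\beta$, so every history tends to $\chi=\beta=0$. This point is a stable node with exponents $-\lambda$ and $-\lambda_+$, and the non-linear terms are cubic. Hence $\alpha(y)=\lim b^\lambda\chi$ exists and is continuously differentiable. From $a=\cN\cosh\beta\,(\partial\chi/\partial y)_b$ we get $d\alpha/dy=\lim a/b^{\lambda_+}$, which is bounded below by \eqref{sizes} and \eqref{pbound}. So $y\mapsto\alpha$ is a diffeomorphism of the line, and \eqref{prob} is a distribution of sources.

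For $\lambda>3/4$ the subtraction takes a familiar form. Along a history,
\[
\frac{d}{dx}\left[b^3\left(\frac13+\frac\lambda2\chi^2\right)-\sigma\right]
=b^3\left[\frac12\left(\frac{d\chi}{dx}+\lambda\chi\right)^2+O(b^{-4\lambda})\right]
\]
is integrable, and so is $d(\theta-kb)/dx$. Up to finite counterterms and vanishing terms, $\Theta$ is then $zb^3(\frac13+\frac\lambda2\chi^2)+kb/2z$. These are the divergent terms of the universal action in \cite{HHH}.

\subsection{Other potentials}

The conditions hold whenever $\gamma^2\le9/2$ and $\sup g'<(9-\gamma^2)/4$. Take $W^2=U/(9-\gamma^2)$, so that $v=g/3$ and \eqref{ca} holds. Then \eqref{cb} and \eqref{cc} follow from $g'\le p_0(1-p_0)(9-\gamma^2)$ and $g'\le(1-p_0)(9-\gamma^2)^2/9$, both of which are true for $p_0$ close to $1/2$. Such potentials may have any number of extrema.

The conditions also hold for the one-scalar truncation of M theory on $S^7$ \cite{DL99}, for which $U=(2+w)/3$ with $w=\cosh2\sqrt3\chi$. Take $W=\frac13\cosh\sqrt3\chi$ and $p_0=3/5$. Then $\gamma=\sqrt3$, $9W^2-W'^2=U$, and
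\[
g'W^2/U=\frac{(2w+1)(w+1)}{(w+2)^3}\le\frac6{25}\qquad(w\ge1).
\]
Condition \eqref{cc} follows from $gv\le3v^2$ and $v'=1-3v^2\le(1-v^2)^2$.

\section{The No-Boundary State}\label{nb}

Following Hawking and Page \cite{HP86}, we impose the no-boundary condition as regularity at zero size. For the Laplacian ordering $\xi=0$ this means $\Phi\to1$ as $b\to0$. For general $\xi$ we take $\Phi\sim b^\xi$ and write
\be\label{series}
\Phi=\sum_{n\ge0}b^{2n+\xi}f_n(\chi),\qquad(\nu_n^2-\partial_\chi^2)f_n=kf_{n-2}+z^2Uf_{n-3}\quad(n\ge1).
\ee
Here $f_0=1$, $f_n=0$ for $n<0$, and $\nu_n^2=4n(n+\xi)$. Each equation is solved by convolution with $e^{-\nu_n|\chi|}/2\nu_n$.

Since $U(\chi')\le U(\chi)e^{2\gamma|\chi-\chi'|}$, this convolution has norm at most $[4n^2(1-\gamma/3)]^{-1}$ with respect to $\sup|f|U^{-n/3}$. It commutes with $\partial_\chi$, and $|\partial_\chi^iU|\le C_iU$. For fixed $j$ and bounded $z$, the numbers $A_n=\max_{i\le j}\sup|\partial_\chi^if_n|U^{-n/3}$ therefore obey $A_n\le C_jn^{-2}(A_{n-2}+A_{n-3})$. They decrease faster than any geometric sequence. So \eqref{series} converges everywhere and is entire in $z^2$. All its derivatives are bounded on $\Sigma_0$, where $b^6U\le9$. The state is admissible.

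Every term in \eqref{series} is a function of $\chi$ times $b^\xi(z^2b^6)^ib^{4l}$, with integers $i,l\geq0$. Hence
\be
\Phi(ib,\chi;z)=e^{i\pi\xi/2}\,\Phi(b,\chi;iz).
\ee
For this state \eqref{prob} is therefore the probability in the second real domain of one and the same negative $\Lambda$ wave function, which is the quantity considered in \cite{HHH}. Since $\Phi$ is real for real $z^2$, $\cP_+=\cP_-$.

We next show that $Z(y,z)>0$ for $z>0$. Let $\partial_\pm=\partial_x\pm\partial_\chi$ and write \eqref{wdw} as $\partial_+\partial_-\Phi=Q\Phi$, where $Q\ge z^2\cN^2$. The $f_n$ are non-negative and $|f_n'|\le\nu_nf_n\le(2n+\xi)f_n$, so $\Phi\ge b^\xi$ and $\partial_\pm\Phi\ge0$. Integrating the equation along null segments of unit length improves the latter to $\partial_\pm\Phi\ge c\,\cN^2b^\xi$. On any fixed slice $\sigma=\sigma_*$, it follows that $\Phi$ and $\partial_\pm\Phi$ are at least $c\,e^{-\xi|y|}$.

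Compare $\Phi$ with
\[
\Phi_*=\epsilon\,e^\Xi\psi_*,\qquad\psi_*=\frac{1+\sigma^{-\delta}}{\cosh\xi y},\qquad0<\delta<2q-1 .
\]
By \eqref{symbols}, uniformly in $y$,
\[
\ddot\psi_*+2\omega\dot\psi_*-T\psi_*=\frac{-2\omega\delta\,\sigma^{-1-\delta}+O(\sigma^{-2q})}{\cosh\xi y}.
\]
This is negative beyond some $\sigma_*$. There the difference $\varphi=\Phi-\Phi_*$ obeys $\partial_+\partial_-\varphi\ge Q\varphi$. For small $\epsilon$, both $\varphi$ and $\partial_\pm\varphi$ are positive on the slice $\sigma_*$. While $\varphi$ stays positive, $\partial_\pm\varphi$ increase along null rays, so $\varphi$ increases and cannot reach zero. Thus $Z(y,z)\ge\epsilon/\cosh\xi y>0$.

A bounded holomorphic function on the disk that is not identically zero has non-zero boundary values almost everywhere \cite{Rudin}. Applying this to $Z(y,\cdot)$ on half disks based on the imaginary axis, we find that {\it each history has strictly positive no-boundary probability density for almost every $\Lambda>0$.}

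\section{Holographic Probabilities at Finite $\hbar$}

The AdS/CFT correspondence identifies the renormalized wave function $Z$ at real $z$ with the partition function of a deformed conformal field theory. The theorem expresses the dS probabilities through this object. The map $z=\kappa(1+\tau)/(1-\tau)$ takes the unit disk to the half plane, with $0\mapsto\kappa$ and $\pm i\mapsto\pm i\kappa$. Holomorphy in the interior and continuity at the boundary give
\be\label{abel}
\cP_\pm(y)=\kappa\lim_{r\uparrow1}\Big|\sum_{n\ge0}Z_n(y)(\pm ir)^n\Big|^2,\qquad
Z_n(y)=\frac1{n!}\,\frac{d^n}{d\tau^n}Z\Big(y,\kappa\frac{1+\tau}{1-\tau}\Big)\Big|_{\tau=0}.
\ee
The series converges for every $r<1$. Its coefficients involve only real sources and an arbitrarily small real neighborhood of the AdS theory with the opposite value of $\Lambda$. Complex domain walls are not needed.

To compare with the leading order result, measure the source in units of the AdS radius, $\tilde\chi=z^\lambda\alpha$. The rotation $z\to iz$ then has two effects. It multiplies $\tilde\chi$ by $e^{i\pi\lambda/2}$, which is the phase found in \cite{HHH}, and it reverses the sign of $z^2\propto\hbar/\ell^2$. If $Z$ has the semiclassical form $\exp[-I(\tilde\chi)/z^2]$ throughout the rotation, the second effect simply inverts it. One recovers the rule of \cite{HH11} that the no-boundary amplitude is the reciprocal of the AdS partition function at the rotated source.

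Beyond leading order the reciprocal rule fails. Take $U=1$, $k=1$ and $\xi=1$, for which the solutions are Airy functions, as in \cite{CH18,Lehners21}. With $t=(1+z^2b^2)/(2z^2)^{2/3}$ and $t_0=(2z^2)^{-2/3}$, the regular solution is
\[
\Phi=\frac{\pi}{b}\left(\frac2z\right)^{2/3}\left[\Ai(t_0)\Bi(t)-\Bi(t_0)\Ai(t)\right].
\]
Up to finite counterterms $Z=\sqrt\pi\,(2/z)^{5/6}\Ai(t_0)$. At $z=\pm i\kappa$ the argument of $\Ai$ is $e^{\mp2\pi i/3}t_*$, with $t_*=(2\kappa^2)^{-2/3}$. The connection formula for Airy functions gives
\[
|Z(\pm i\kappa)|^2=\frac\pi4\left(\frac2\kappa\right)^{5/3}\left[\Ai^2(t_*)+\Bi^2(t_*)\right]\sim\frac1\kappa\,e^{\pi\ell^2/\hbar},
\]
which is the usual no-boundary weight. However
\be
\kappa^2|Z(i\kappa)|^2Z(\kappa)^2=4\pi^2t_*\Ai^2(t_*)\left[\Ai^2(t_*)+\Bi^2(t_*)\right]=1+\tfrac54\kappa^4+\cdots
\ee
is not constant.

The same example shows that no rule using the AdS asymptotics at a single value of $\hbar\Lambda$ can be exact for all wave functions. At fixed $z>0$, add to $\Phi$ a multiple of the solution $\chi\,\Ai(t)/b$. This is exponentially small in the AdS domain, so it changes no term of the large volume expansion there. At imaginary $b$ it oscillates, and it shifts both dS amplitudes by multiples of $\chi$. The relative probabilities therefore change. Information of the kind used in \eqref{abel}, which goes beyond the asymptotics at one $z$, is necessary.

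\section{Discussion}

We have shown that, for a homogeneous universe with a light interacting scalar, the AdS wave function at large volume and the two dS amplitudes are values of a single analytic function of $\hbar\Lambda$. This replaces the leading order relation of \cite{HHH} by an exact one, valid for every admissible state. For the no-boundary state it relates the two real domains of one wave function. For other states the AdS wave function that enters is the one selected by the data on $\Sigma_0$, and it need not be the continuation of the dS wave function in $b$.

Within these models the result settles the non-perturbative question raised in \cite{HS11}. No term that is lost in the AdS large volume limit can reappear during the continuation in $\Lambda$. The saddle point decomposition of $Z$ may still jump, as it does in the three-dimensional example of \cite{HS26}, but $Z$ does not. For the same reason \eqref{abel} requires the exact $Z$ as input. A truncated expansion may not suffice, a point made for ABJM theory in \cite{CGM14}.

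The proof is restricted to minisuperspace and to fields within the BF range. It does not establish the semiclassical form of $Z$, nor its conjectured equality with a field theory partition function. Given that equality, \eqref{abel} computes the probabilities of inflationary histories from the dual theory at real couplings.

\begin{thebibliography}{99}
\bibitem{HHH} J.~B. Hartle, S.~W. Hawking and T.~Hertog, {\it Quantum Probabilities for Inflation from Holography}, arXiv:1207.6653.
\bibitem{HHH12} J.~B. Hartle, S.~W. Hawking and T.~Hertog, {\it Accelerated Expansion from Negative $\Lambda$}, arXiv:1205.3807.
\bibitem{HH11} T.~Hertog and J.~Hartle, {\it Holographic No-Boundary Measure}, arXiv:1111.6090.
\bibitem{Maldacena03} J.~Maldacena, {\it Non-Gaussian features of primordial fluctuations in single field inflationary models}, astro-ph/0210603.
\bibitem{MS09} P.~McFadden and K.~Skenderis, {\it Holography for Cosmology}, arXiv:0907.5542.
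\bibitem{HS11} D.~Harlow and D.~Stanford, {\it Operator Dictionaries and Wave Functions in AdS/CFT and dS/CFT}, arXiv:1104.2621.
\bibitem{AAFK14} D.~Anninos, T.~Anous, D.~Z. Freedman and G.~Konstantinidis, {\it Late-time Structure of the Bunch-Davies De Sitter Wavefunction}, arXiv:1406.5490.
\bibitem{BMS23} A.~Bzowski, P.~McFadden and K.~Skenderis, {\it Renormalisation of IR divergences and holography in de Sitter}, arXiv:2312.17316.
\bibitem{Freidel08} L.~Freidel, {\it Reconstructing AdS/CFT}, arXiv:0804.0632.
\bibitem{CCGPR23} T.~Chakraborty, J.~Chakravarty, V.~Godet, P.~Paul and S.~Raju, {\it The Hilbert space of de Sitter quantum gravity}, arXiv:2303.16315.
\bibitem{CM12} A.~Castro and A.~Maloney, {\it The Wave Function of Quantum de Sitter}, arXiv:1209.5757.
\bibitem{CH18} P.~Caputa and S.~Hirano, {\it Airy Function and 4d Quantum Gravity}, arXiv:1804.00942.
\bibitem{Lehners21} J.-L. Lehners, {\it The Wave Function of Simple Universes, Analytically Continued From Negative to Positive Potentials}, arXiv:2105.12075.
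\bibitem{HS26} M.~Honda and K.~Shinmyo, {\it Stokes Phenomena between AdS/CFT and dS/CFT}, arXiv:2609.10677.
\bibitem{Vilenkin89} A.~Vilenkin, Phys. Rev. D {\bf 39}, 1116 (1989).
\bibitem{dBVV99} J.~de Boer, E.~Verlinde and H.~Verlinde, {\it On the Holographic Renormalization Group}, hep-th/9912012.
\bibitem{Sogge} C.~D. Sogge, {\it Lectures on Non-Linear Wave Equations} (International Press, 2008).
\bibitem{Newton} R.~G. Newton, {\it Scattering Theory of Waves and Particles} (Springer, 1982).
\bibitem{DL99} M.~J. Duff and J.~T. Liu, {\it Anti-de Sitter Black Holes in Gauged N=8 Supergravity}, hep-th/9901149.
\bibitem{HP86} S.~W. Hawking and D.~N. Page, Nucl. Phys. B {\bf 264}, 185 (1986).
\bibitem{Rudin} W.~Rudin, {\it Real and Complex Analysis}, 3rd ed. (McGraw-Hill, 1987), Ch.~17.
\bibitem{CGM14} S.~Codesido, A.~Grassi and M.~Mari\~no, {\it Exact results in N=8 Chern-Simons-matter theories and quantum geometry}, arXiv:1409.1799.
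\end{thebibliography}

\end{document}
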